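\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Cb}{\mathfrak C_\beta}
\newcommand{\Ca}{\mathfrak C_{a,\beta}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[H-surfaces in cones: a short proof]{A short proof of the existence of H-surfaces in cones\\ and of their representation as radial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 35J66, 49Q05}
\keywords{Prescribed mean curvature, Plateau's problem, H-surfaces, radial graphs}

\begin{abstract}
Caldiroli and Iacopetti proved that, under a bound on $|H(p)||p|$, every rectifiable Jordan curve in a circular cone spans a least energy $H$-surface inside the cone. They also proved that this surface is a radial graph when $\lambda H(\lambda p)$ is nondecreasing in $\lambda$ and the curve is a positively oriented radial graph over the boundary of a $\beta$-convex domain. We give a short proof of both results under the same hypotheses. It involves no obstacle problem and does not use Gulliver's theorem on branch points. It excludes branch points for all stable surfaces with such a boundary, whether or not they minimize.
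\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Plateau problem for disks of prescribed mean curvature in the cone
$$
\Cb:=\{p=(x,y,z)\in\R^3~|~z>|p|\cos\beta\},\qquad \beta\in(0,\tfrac\pi2).
$$
Its purpose is to simplify the proofs of the two main theorems of Caldiroli and Iacopetti \cite{CI}.

We first give the analytic form of the problem. Let $B$ be the open unit disk, with variable $w=u+iv$, and let $\Gamma$ be an oriented Jordan curve. An \emph{$H$-surface spanning $\Gamma$} is a map $X\in C^0(\overline B,\R^3)\cap C^2(B,\R^3)$ such that
\begin{align}
\label{eq:H}&\Delta X=2H(X)\,X_u\wedge X_v\quad\text{in }B,\\
\label{eq:conf}&|X_u|=|X_v|,\quad X_u\cdot X_v=0\quad\text{in }B,\\
\label{eq:bdry}&X|_{\partial B}\text{ is an orientation preserving homeomorphism onto }\Gamma.
\end{align}
The zeros of $\nabla X$ are the \emph{branch points} of $X$, and the other points are \emph{regular}. An $H$-surface in $\overline{\Cb}$ has \emph{least energy} if it minimizes the functional \eqref{eq:F} among the admissible maps with values in $\overline{\Cb}$.

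The first theorem is about existence.

\begin{theorem}[\cite{CI}]\label{thm:existence}
Suppose that $H\in C^1(\overline{\Cb})$ and
\begin{equation}\label{eq:growth}
|H(p)||p|\le c_\beta:=\frac{\cos\beta}{2(1+\cos\beta)}\qquad\text{for all }p\in\overline{\Cb}.
\end{equation}
Then each rectifiable Jordan curve $\Gamma\subset\overline{\Cb}\setminus\{0\}$ is spanned by a least energy $H$-surface $X$ with $X(B)\subset\Cb$. In particular $X(\overline B)\subset\overline{\Cb}\setminus\{0\}$.
\end{theorem}

The second theorem is about the radial projection $PX:=X/|X|$. The terms in (ii) and (iii) are explained in Definition \ref{def:convex}.

\begin{theorem}[\cite{CI}]\label{thm:graph}
Suppose that $H\in C^{1,\alpha}(\overline{\Cb})$ satisfies \eqref{eq:growth} and
\begin{equation}\label{eq:mono}
H(p)+\nabla H(p)\cdot p\ge0\qquad\text{for all }p\in\overline{\Cb}.
\end{equation}
Let $X$ be a least energy $H$-surface spanning a regular $C^{3,\alpha}$ Jordan curve $\Gamma\subset\overline{\Cb}\setminus\{0\}$, and suppose that:
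\begin{itemize}
\item[(i)] $\Gamma=\{g(p)p~|~p\in\partial\Omega\}$ for a domain $\Omega\subset\Sph$ and a positive function $g$ on $\partial\Omega$;
\item[(ii)] $\Omega$ is $\beta$-convex;
\item[(iii)] $PX|_{\partial B}$ orients $\partial\Omega$ positively.
\end{itemize}
Then $PX\colon\overline B\to\overline\Omega$ is a diffeomorphism. Hence $X$ has no branch points and $X(\overline B)$ is a radial graph over $\overline\Omega$.
\end{theorem}

We obtain this conclusion for every \emph{stable} $H$-surface (Theorem \ref{thm:stable}). For such surfaces, \cite[Theorem 6.1]{CI} asserts that $PX$ is a homeomorphism.

Results of this kind go back to Rad\'o \cite{Rado}, who treated minimal surfaces whose boundary has a one-to-one parallel or central projection onto a convex curve. For parallel projection, Gulliver and Spruck \cite{GS1} studied constant $H$, and Sauvigny \cite{Sa82} studied stable surfaces with $H$ monotone in the direction of projection. One can also look directly for a radial graph by solving a Dirichlet problem. This was done by Serrin \cite{Serrin} for homogeneous $H$, and by Sauvigny \cite{Sa16a,Sa16b} with a nonlinear continuity method. For Theorems \ref{thm:existence} and \ref{thm:graph} themselves, we know of no proof other than that of \cite{CI}. Ours differs from it in three places.

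\emph{Existence.} In \cite{CI} the cone is widened, its vertex is rounded off, and the energy is minimized inside the resulting body. Contact with the obstacle is then excluded by a curvature estimate and a truncation theorem of Gulliver and Spruck \cite{GS2}. We observe that a cut-off of $H$ makes the energy coercive on all of $\R^3$, so that no obstacle is needed. The barrier function of \cite{CI} is superharmonic even across the vertex, and this alone confines the free minimizer to the cone.

\emph{The boundary.} Let $N$ be the unit normal of $X$. In \cite{CI} one argument shows that $N\cdot X\ne0$ on $\partial B$. A second one, with another barrier and a case analysis, finds the sign at a farthest point from the vertex. We get the sign at every boundary point from one triple product.

\emph{Invertibility.} The proof in \cite{CI} combines degree theory, a separate study of injectivity near branch points, a global inversion theorem, the Sch\"onflies theorem and Gulliver's theorem \cite{Gulliver} on branch points of minimizers. We replace all of this by one application of the argument principle. Lying on a given ray is a linear condition on $X$, so a branch point of order $n$ counts as $n+1$ intersections with that ray, while the total count is at most $1$.

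The other ingredients are not new. The field $Q$, the barrier, its use with Hopf's lemma and the equation for $N\cdot X$ come from \cite{CI}. Section \ref{sec:stable} is the stability argument of \cite{Sa82}, as adapted to cones in \cite{CI}. Counting branch points by an index is the classical method for parallel projection (see \cite{Sa82} and \cite[Sect.~7.1]{DHS}), and central projection onto a plane is the setting of \cite{Rado,Sa16a}. Solving a relaxed problem and then confining the solution by a maximum principle is also an old device; compare \cite{Hil}. No result of \cite{CI} is used without proof.

The paper is organized as follows. Section \ref{sec:prelim} states the classical facts we rely on, and Section \ref{sec:existence} proves Theorem \ref{thm:existence}. Sections \ref{sec:boundary} and \ref{sec:stable} show that $N\cdot X>0$, first on $\partial B$ and then in $B$. Section \ref{sec:global} proves Theorem \ref{thm:graph}.

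\section{Notation and classical results}\label{sec:prelim}

A function of class $C^1$ or $C^{1,\alpha}$ on $\overline{\Cb}$ is regarded, by Whitney's extension theorem, as the restriction of a function on $\R^3$ which is locally of the same class. For an $H$-surface we put $E:=|X_u|^2$ and, at regular points, $N:=X_u\wedge X_v/E$. We write $X_w:=\frac12(X_u-iX_v)$ and $X_{\bar w}:=\frac12(X_u+iX_v)$. Interior elliptic regularity, the strong maximum principle and Hopf's lemma \cite{GT} are used freely.

A map $Z\in H^1(B,\R^3)$ is \emph{admissible} if its trace is a continuous, weakly monotone parametrization of the oriented curve $\Gamma$. Its energy is
\begin{equation}\label{eq:F}
\mathcal F(Z):=\int_B\Big(\frac12|\nabla Z|^2+2Q(Z)\cdot Z_u\wedge Z_v\Big)\,du\,dv,
\qquad Q(p):=p\int_0^1H(tp)\,t^2\,dt.
\end{equation}
If $H$ is $C^1$, then so is $Q$, and $\operatorname{div}Q(p)=\int_0^1\frac{d}{dt}\big(t^3H(tp)\big)\,dt=H(p)$.

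We quote two textbook theorems, both of which are also used in \cite{CI}. The first is the direct method for a coercive energy, in the case without constraint.

\begin{theorem}[see {\cite[Sect.~4.7]{DHT}}, with constraint set $\R^3$]\label{thm:free}
Let $H\in C^1(\R^3)$ be such that $\sup_{\R^3}|Q|<\frac12$, and let $\Gamma$ be a rectifiable Jordan curve. Then the minimum of $\mathcal F$ over all admissible maps is attained by an $H$-surface spanning $\Gamma$.
\end{theorem}

\begin{theorem}[see {\cite[Sect.~2.3]{DHT}}]\label{thm:reg}
If $H$ is of class $C^{1,\alpha}$ and $\Gamma$ is a regular Jordan curve of class $C^{3,\alpha}$, then every $H$-surface spanning $\Gamma$ belongs to $C^{3,\alpha}(\overline B,\R^3)$.
\end{theorem}

In the rest of this section $H$ is of class $C^{1,\alpha}$ and $X\in C^{3,\alpha}(\overline B,\R^3)$ is an $H$-surface. The two propositions below are classical as well (see \cite{HW} and \cite[Sects.~5.1, 5.3]{DHS}), and we include their proofs for completeness.

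\begin{proposition}\label{prop:branch}
The branch points of $X$ in $B$ are isolated, and $N$ extends to a map of class $C^{2,\alpha}$ in $B$. For every $w_0\in B$ there are an integer $n=n(w_0)\ge0$ and vectors $b_1,b_2\in\R^3$ such that $b_1\wedge b_2$ is a positive multiple of $N(w_0)$ and
\begin{equation}\label{eq:expansion}
X(w)=X(w_0)+b_1\operatorname{Re}\zeta+b_2\operatorname{Im}\zeta+o(|\zeta|),\qquad \zeta:=(w-w_0)^{n+1},
\end{equation}
as $w\to w_0$. The point $w_0$ is regular if and only if $n=0$.
\end{proposition}

\begin{proof}
We use the usual proof of Carleman's similarity principle for systems. Equation \eqref{eq:H} reads $(X_w)_{\bar w}=MX_w$, where the matrix $M$, defined by $M\xi:=iH(X)\,X_{\bar w}\wedge\xi$, is of class $C^{1,\alpha}$. On a disk of radius $r$ about $w_0$, the Cauchy transform $T$ is a right inverse of $\partial_{\bar w}$ with norm at most $2r$ in the supremum norm. So for small $r$ the equation $\Phi=I+T(M\Phi)$ has a continuous matrix solution close to $I$. It satisfies $\Phi_{\bar w}=M\Phi$, hence it is of class $C^{2,\alpha}$, and $\Phi^{-1}X_w$ is holomorphic.

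It follows that the set of points near which $X_w\equiv0$ is open and closed in $B$. This set is empty because $X$ is not constant. Thus, near $w_0$,
$$
2X_w=(w-w_0)^n(A_1-iA_2)
$$
with $n\ge0$ and $\R^3$-valued $C^{2,\alpha}$ maps $A_1,A_2$ that have no common zero. By \eqref{eq:conf} we have $|A_1|=|A_2|$ and $A_1\cdot A_2=0$. Therefore $X_u\wedge X_v=|w-w_0|^{2n}A_1\wedge A_2$ and $N=A_1\wedge A_2/|A_1|^2$. Integration gives \eqref{eq:expansion} with $b_j=A_j(w_0)/(n+1)$.
\end{proof}

In particular the function
$$
q:=|\nabla N|^2-2E\,\nabla H(X)\cdot N
$$
is locally H\"older continuous in $B$. It is twice the density function of \cite{CI}.

\begin{definition}\label{def:stable}
The $H$-surface $X$ is stable if
$$
\mathcal I(\varphi):=\int_B\big(|\nabla\varphi|^2-q\varphi^2\big)\,du\,dv\ge0\qquad\text{for all }\varphi\in C_0^\infty(B).
$$
\end{definition}

Let $\mathcal G$ be the functional obtained from $\mathcal F$ on replacing $\frac12|\nabla Z|^2$ by $|Z_u\wedge Z_v|$. We need two standard formulas for immersed surfaces (see \cite[Sects.~5.1, 5.3]{DHS}). At regular points,
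\begin{equation}\label{eq:gauss}
\Delta N+qN=-2E\,\nabla H(X).
\end{equation}
If $\varphi\in C_0^\infty(B)$ is supported in the set of regular points, then
\begin{equation}\label{eq:second}
\frac{d^2}{dt^2}\,\mathcal G(X+t\varphi N)\Big|_{t=0}=\mathcal I(\varphi).
\end{equation}

\begin{proposition}\label{prop:minstable}
Suppose that $X$ minimizes $\mathcal F$ among the admissible maps with values in a closed set $K$, and that $X(B)$ lies in the interior of $K$. Then $X$ is stable.
\end{proposition}

\begin{proof}
Take $\varphi$ as in \eqref{eq:second}. For small $|t|$ the map $Z:=X+t\varphi N$ has values in $K$. Lichtenstein's theorem \cite[Sect.~4.11]{DHS} says that every $C^{1,\alpha}$ Riemannian metric on $\overline B$ becomes conformal to the Euclidean one after pull-back by an orientation preserving diffeomorphism $\tau$ of $\overline B$. Apply it to $|dZ|^2+\e|dw|^2$. Then $\frac12\int_B|\nabla(Z\circ\tau)|^2$ is at most the area of this metric, and the term containing $Q$ is unchanged by $\tau$. Hence
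$$
\mathcal G(X)=\mathcal F(X)\le\mathcal F(Z\circ\tau)\le\mathcal G(Z)+o(1)\qquad\text{as }\e\to0,
$$
and \eqref{eq:second} gives $\mathcal I(\varphi)\ge0$. The restriction on the support of $\varphi$ can be dropped, because branch points are isolated, points have zero $H^1$-capacity in the plane, and $q$ is locally bounded.
\end{proof}

\section{Existence of $H$-surfaces in cones by free minimization}\label{sec:existence}

For $a\in\Sph$ let $\Ca:=\{p\in\R^3~|~a\cdot p>|p|\cos\beta\}$. Since
$2c_\beta=(1-2c_\beta)\cos\beta<(1-c_\beta^2)\cos\beta$, we can fix $h\in(c_\beta,1)$ such that
$$
\delta:=(1-h^2)\cos\beta-2h>0.
$$
The next proposition serves for both theorems. It does not assume that $X$ avoids the origin.

\begin{proposition}\label{prop:barrier}
Let $X$ be an $H$-surface, with $H$ continuous and $|H(X)||X|<h$ on $\overline B$. If $X(\partial B)\subset\overline{\Ca}$, then
$$
\phi:=a\cdot X-|X|\cos\beta
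$$
is superharmonic and positive in $B$. In particular $X(B)\subset\Ca$.
\end{proposition}

\begin{proof}
Put $\rho:=(|X|^2+\e^2)^{1/2}$ and $R:=1+\max_{\overline B}|X|$. By compactness, for all small $\e>0$ we have $|H(X)|\rho\le h$ and $\rho\le R$ on $\overline B$. At a regular point let $s:=N\cdot X/\rho$. Equations \eqref{eq:H} and \eqref{eq:conf} give
\begin{gather*}
\rho\Delta\rho+|\nabla\rho|^2=\tfrac12\Delta|X|^2=2E+2EH(X)\rho s,\\
|\nabla\rho|^2=E\,\frac{|X|^2-(N\cdot X)^2}{\rho^2}\le E(1-s^2).
\end{gather*}
Hence $\rho\Delta\rho\ge E(1+s^2-2h|s|)\ge E(1-h^2)$. Moreover $\rho\,\Delta(a\cdot X)\le2hE$ by \eqref{eq:H}. Therefore
$$
\Delta(a\cdot X-\rho\cos\beta)\le-\delta E/R.
$$
This also holds at branch points, where both sides vanish. Letting $\e\to0$, we obtain $\Delta\phi\le-\delta E/R$ in the sense of distributions. So the continuous function $\phi$ is superharmonic, and it is not constant because $E\not\equiv0$. Since $\phi\ge0$ on $\partial B$, the strong maximum principle gives $\phi>0$ in $B$.
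\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $H_0\in C^1(\R^3)$ be any extension of $H$. Choose a smooth function $\eta\colon\R\to[0,1]$ equal to $1$ on $[0,c_\beta^2]$ and to $0$ on $[h^2,\infty)$. By \eqref{eq:growth}, the function
$$
p\mapsto\eta\big(H_0(p)^2|p|^2\big)\,H_0(p)
$$
is again a $C^1$ extension of $H$, and we denote it by $H$. It satisfies $|H(p)||p|<h$ on $\R^3$, so that
$$
|Q(p)|\le\int_0^1|H(tp)||tp|\,t\,dt\le\frac h2<\frac12\qquad\text{for all }p\in\R^3.
$$
Theorem \ref{thm:free} gives an $H$-surface $X$ spanning $\Gamma$ which minimizes $\mathcal F$ over all admissible maps. By Proposition \ref{prop:barrier} with $a=(0,0,1)$, we have $X(B)\subset\Cb$. On $\overline{\Cb}$ neither $H$ nor $Q$ depends on the extension. Hence $X$ is a least energy $H$-surface for the original data.
\end{proof}

\section{On $\beta$-convex domains and the sign at the boundary}\label{sec:boundary}

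The following notions are those of \cite[Definitions 4.2 and 5.3]{CI}.

\begin{definition}\label{def:convex}
Let $\Omega\subset\Sph$ be a domain bounded by a Jordan curve. A supporting axis at $p\in\partial\Omega$ is a vector $a\in\Sph$ such that $a\cdot p=\cos\beta$ and $\overline\Omega\subset\overline{\Ca}$. The domain $\Omega$ is $\beta$-convex if there is a supporting axis at each point of $\partial\Omega$. A $C^1$ parametrization $\gamma=\gamma(\theta)$ orients $\partial\Omega$ positively if, for each $\theta$, there is a supporting axis $a$ at $\gamma(\theta)$ such that
\begin{equation}\label{eq:orient}
a\cdot\gamma(\theta)\wedge\gamma'(\theta)>0.
\end{equation}
\end{definition}

From now on we work under the following hypotheses.

\medskip
\noindent\textbf{Assumption (A).} The function $H\in C^{1,\alpha}(\overline{\Cb})$ satisfies \eqref{eq:growth}. The map $X\in C^{3,\alpha}(\overline B,\R^3)$ is an $H$-surface in $\overline{\Cb}$ spanning a curve $\Gamma\subset\overline{\Cb}\setminus\{0\}$. Conditions (i)--(iii) of Theorem \ref{thm:graph} hold.
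\medskip

By Proposition \ref{prop:barrier} we then have $X(B)\subset\Cb$. Hence $X(\overline B)\subset\{z>0\}$, and $PX$ is of class $C^{3,\alpha}$ on $\overline B$.

\begin{proposition}\label{prop:boundary}
Under Assumption (A), $PX(B)\cap\partial\Omega=\varnothing$ and $X\cdot X_u\wedge X_v>0$ on $\partial B$.
\end{proposition}

\begin{proof}
Use polar coordinates $w=re^{i\theta}$ and put $\gamma(\theta):=PX(e^{i\theta})$. Any $p\in\partial\Omega$ equals $PX(w_0)$ for exactly one $w_0\in\partial B$. Let $a$ be a supporting axis at $p$ satisfying \eqref{eq:orient}. By (i), $\Gamma\subset\overline{\Ca}$. So $\phi=a\cdot X-|X|\cos\beta$ is superharmonic and positive in $B$, by Proposition \ref{prop:barrier}. Since $\phi$ vanishes wherever $PX=p$, we get $p\notin PX(B)$.

Let $m:=a-p\cos\beta$, so that $m\cdot p=0$ and $m\cdot a=\sin^2\beta$. The function $\phi$ attains its minimum at $w_0$. By Hopf's lemma, at this point
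$$
m\cdot X_\theta=\phi_\theta=0,\qquad m\cdot X_r=\phi_r<0.
$$
Thus both $X$ and $X_\theta$ are orthogonal to $m\ne0$, and so $X\wedge X_\theta=\mu m$ for some $\mu\in\R$. Taking the scalar product with $a$ gives $\mu\sin^2\beta=|X|^2\,a\cdot\gamma\wedge\gamma'>0$. Hence, at $w_0$,
\[
X\cdot X_u\wedge X_v=X\cdot X_r\wedge X_\theta=-X_r\cdot X\wedge X_\theta=-\mu\,m\cdot X_r>0.\qedhere
\]
\end{proof}

\section{Stable H-surfaces are transversal to the rays}\label{sec:stable}

\begin{proposition}\label{prop:interior}
Suppose that Assumption (A) and \eqref{eq:mono} hold and that $X$ is stable. Then $N\cdot X>0$ on $\overline B$.
\end{proposition}

\begin{proof}
The function $f:=N\cdot X$ belongs to $C^2(B)$ by Proposition \ref{prop:branch}, and it is positive on and near $\partial B$ by Proposition \ref{prop:boundary}. Differentiating $N\cdot X_u=N\cdot X_v=0$ gives $N_u\cdot X_u+N_v\cdot X_v=-N\cdot\Delta X$, and so $\Delta f=\Delta N\cdot X-N\cdot\Delta X$. By \eqref{eq:gauss}, \eqref{eq:H} and \eqref{eq:mono},
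\begin{equation}\label{eq:jacobi}
\Delta f+qf=-2E\big(H(X)+\nabla H(X)\cdot X\big)\le0
\end{equation}
at regular points, and hence in all of $B$ by continuity.

The function $\psi:=\max\{-f,0\}$ is Lipschitz with compact support in $B$. By stability and mollification, $\mathcal I\ge0$ on the space of all such functions. On the other hand, integration by parts gives
$$
\mathcal I(\psi)=\int_B\psi\,(\Delta f+qf)\,du\,dv\le0.
$$
So $\psi$ minimizes $\mathcal I$ on this space. It is therefore a weak, and then a classical, solution of $\Delta\psi+q\psi=0$ in $B$. Since $\psi\ge0$ and $\psi$ vanishes near $\partial B$, the strong maximum principle for $\Delta-|q|$ gives $\psi\equiv0$. Thus $f\ge0$. The same principle and \eqref{eq:jacobi} now give $f>0$.
\end{proof}

\section{Global invertibility by the argument principle}\label{sec:global}

\begin{theorem}\label{thm:stable}
Suppose that Assumption (A) and \eqref{eq:mono} hold and that $X$ is stable. Then $X$ has no branch points in $\overline B$, and $PX\colon\overline B\to\overline\Omega$ is a diffeomorphism.
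\end{theorem}

\begin{proof}
\textbf{Step 1:} Reduction to a plane map.

The map $\Pi(x,y,z):=(x/z,y/z)$ restricts to a diffeomorphism from the open upper hemisphere onto $\R^2$. Put $Y:=\Pi\circ X=\Pi\circ PX$. The Jordan curve $\partial\Omega=PX(\partial B)$ lies in the open upper hemisphere, and $\Omega$ is one of the two components of its complement. Since $\Omega$ lies in a cap of radius $\beta$, it is not the component containing the lower hemisphere. Hence $D:=\Pi(\Omega)$ is a bounded Jordan domain. By \eqref{eq:bdry} and (i), $Y$ maps $\partial B$ homeomorphically onto $\partial D$. So the winding number $d(\xi)$ of $Y|_{\partial B}$ about $\xi$ equals $\pm1$ for $\xi\in D$ and $0$ for $\xi\notin\overline D$.

\medskip
\noindent\textbf{Step 2:} Each $w_0\in B$ is an isolated zero of $Y-Y(w_0)$, of index $n(w_0)+1$.

Let $\xi:=Y(w_0)$ and consider the linear map $\Lambda(x,y,z):=(x-\xi_1z,\,y-\xi_2z)$. Writing $X_3>0$ for the third component of $X$, we have $\Lambda X=X_3\,(Y-\xi)$. Applying $\Lambda$ to \eqref{eq:expansion}, we find
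$$
X_3\,(Y-\xi)=(\Lambda b_1)\operatorname{Re}\zeta+(\Lambda b_2)\operatorname{Im}\zeta+o(|\zeta|),\qquad\zeta=(w-w_0)^{n(w_0)+1}.
$$
By Proposition \ref{prop:interior},
$$
\det(\Lambda b_1,\Lambda b_2)=(\xi_1,\xi_2,1)\cdot b_1\wedge b_2=\frac{X(w_0)\cdot b_1\wedge b_2}{X_3(w_0)}>0.
$$
So the leading term is the image of $\zeta$ under an orientation preserving linear isomorphism of the plane. Consequently, on each small circle about $w_0$, the map $Y-\xi$ has no zero and has winding number $n(w_0)+1$.

\medskip
\noindent\textbf{Step 3:} Counting the preimages.

Let $\xi\notin\partial D$. The set $Y^{-1}(\xi)$ is a compact subset of $B$, and it is finite by Step 2. The winding number along $\partial B$ is the sum of the indices of the zeros, that is,
$$
\sum_{w\in Y^{-1}(\xi)}\big(n(w)+1\big)=d(\xi).
$$
Hence a point outside $\overline D$ has no preimage, while a point of $D$ has exactly one preimage $w$, and $n(w)=0$. By Proposition \ref{prop:boundary}, $Y(B)$ does not meet $\partial D$. So $Y$ maps $B$ bijectively onto $D$, and there are no branch points in $B$. There are none on $\partial B$ either, again by Proposition \ref{prop:boundary}.

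Together with Step 1, this shows that $PX\colon\overline B\to\overline\Omega$ is bijective. Its Jacobian is
$$
PX\cdot(PX)_u\wedge(PX)_v=\frac{E\,(N\cdot X)}{|X|^3}>0\qquad\text{on }\overline B,
$$
so it is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
By Theorem \ref{thm:reg}, $X\in C^{3,\alpha}(\overline B,\R^3)$. Thus Assumption (A) holds, and $X(B)\subset\Cb$. Proposition \ref{prop:minstable} with $K=\overline{\Cb}$ shows that $X$ is stable, so Theorem \ref{thm:stable} applies. With $\lambda:=|X|\circ(PX)^{-1}$ we get $X(\overline B)=\{\lambda(p)p~|~p\in\overline\Omega\}$.
\end{proof}

\begin{remark}
The surface constructed in \cite{CI} minimizes the energy in a widened and rounded cone $K$, and lies in the interior of $K$. Proposition \ref{prop:minstable} applies to this $K$ too, so the proof also covers that particular surface.
\end{remark}

\end{document}
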